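\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\FF}{\mathcal F}
\newcommand{\YY}{\mathcal Y}

\title{A Short Proof of Kneser's Theorem for Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bachoc, Serra and Z\'emor proved that the linear analogue of Kneser's
addition theorem holds in every field extension, separable or not, and
that the subfield stabilizing a small product $ST$ can be chosen to
depend on $S$ alone. We give a self-contained proof of their theorem
which consists of one rank inequality and one minimal counterexample
argument. The same argument yields their chain of kernels and, in
abelian groups, the theorems of Kneser and Balandraud.
\end{abstract}

\maketitle

\section{Introduction}

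In an abelian group, a sum $S+T$ of two finite sets can have few
elements only if it is a union of cosets of a non-trivial subgroup.
This is the content of Kneser's theorem \cite{kneser}.

\begin{theorem}[Kneser]\label{thm:kneser}
If $S$ and $T$ are finite non-empty subsets of an abelian group and
$|S+T|<|S|+|T|-1$, then $S+T+H=S+T$ for some subgroup $H\neq\{0\}$.
\end{theorem}

We are concerned with the linear version of this statement. Let $L/F$
be a field extension. Subspaces and dimensions are always taken over
$F$, and the product $ST$ of two subspaces of $L$ is the span of
$\{st: s\in S,\ t\in T\}$. Hou, Leung and Xiang \cite{hlx} adapted the
$e$-transform to subspaces and proved the following.

\begin{theorem}[Hou, Leung and Xiang]\label{thm:hlx}
Assume that the algebraic closure of $F$ in $L$ is separable over $F$.
If $S$ and $T$ are non-zero finite-dimensional subspaces of $L$ and
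$\dim ST<\dim S+\dim T-1$, then $STK=ST$ for some field $K$ with
$F\subsetneq K\subset L$.
\end{theorem}

Versions for other algebras appear in \cite{bl,mz}. Hou \cite{hou}
conjectured that separability is unnecessary. Bachoc, Serra and
Z\'emor \cite[Theorem~3]{bsz} confirmed this, and showed moreover that
a single field $K$ serves for all $T$.

\begin{theorem}[Bachoc, Serra and Z\'emor]\label{thm:main}
Let $L/F$ be any field extension and let $S$ be a non-zero
finite-dimensional subspace of $L$. Then
\begin{itemize}
\item either $\dim ST\geq\dim S+\dim T-1$ for all non-zero
finite-dimensional subspaces $T$ of $L$,
\item or there is a field $K$, $F\subsetneq K\subset L$, such that
$STK=ST$ for all finite-dimensional subspaces $T$ of $L$ with
\begin{equation}\label{eq:small}
\dim ST<\dim S+\dim T-1.
\end{equation}
\end{itemize}
\end{theorem}

The corresponding one-sided statement for abelian groups is due to
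Balandraud \cite{balandraud}, whose proof is a variant of Hamidoune's
isoperimetric method \cite{ham96}. Several other arguments are
available in groups. Hamidoune \cite{ham07} gave another isoperimetric
proof of Theorem~\ref{thm:kneser}, DeVos \cite{devos} gave a short one
by intersections and unions, and Hamidoune, Serra and Z\'emor
\cite{hsz} deduced Balandraud's results from Kneser's theorem and a
theorem of Olson.

For Theorem~\ref{thm:main}, the only earlier proof we know of is the
original one, which carries Balandraud's approach over to fields and
builds on \cite{vosper}. It sets up a duality between saturated
subspaces of finite dimension and of finite codimension, and sorts
these subspaces by the value of $\dim SX/X$. An induction on that value
then shows that the smallest subspaces containing $1$ at each level,
the kernels, are nested, are fields, and stabilize the other subspaces
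of their level. A last step removes the assumption $L=F(S)$.

Our purpose is to prove Theorem~\ref{thm:main} directly, in about a
page. Among the non-zero subspaces $T$ satisfying \eqref{eq:small},
take one of least dimension, say $A$, scaled so that $1\in A$. We show
that $A$ stabilizes $ST$ for every such $T$. The space $A$ need not be
saturated or a field, and no information about its structure is
required. Saturation, kernels, infinite-dimensional dual subspaces and
the reduction to $L=F(S)$ therefore play no part, and no addition
theorem is used.

The ingredients have known sources. Choosing a smallest object with
small boundary is Hamidoune's idea of an atom. Our one lemma is a
finite-dimensional substitute for the submodularity and duality
arguments of \cite{bsz}, and its second part is essentially the count
in \cite[Lemma~12]{bsz}. Fitting a linear form to a supposed
counterexample is a device from \cite[Proposition~21]{bsz}. What we
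believe to be new is the extremal argument of
Section~\ref{sec:structure}, which treats all values of the boundary
at once.

Section~\ref{sec:prelim} contains the notation and the lemma.
Section~\ref{sec:structure} proves the stabilizing property of $A$.
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and ends with
some by-products.

\section{Preliminary definitions and properties}\label{sec:prelim}

From now on $L/F$ and $S$ are as in Theorem~\ref{thm:main}, and the
letters $A,T,W,X,Y,Z$ denote finite-dimensional subspaces of $L$.

\subsection{Boundary and stabilizer}
The \emph{boundary} of $X$ is the integer
$$\partial X=\dim SX-\dim X.$$
Multiplication by a non-zero element $c$ of $L$ is injective. Hence
$\partial X\geq 0$, $\partial(cX)=\partial X$, and
$\dim SX\geq\dim S$ whenever $X\neq 0$.

The \emph{stabilizer} of $W\neq 0$ is $H(W)=\{k\in L: kW\subset W\}$.
It is an $F$-subalgebra of $L$ contained in $w^{-1}W$ for any non-zero
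$w\in W$. Being a finite-dimensional domain, it is a field.

\subsection{A rank inequality}

\begin{lem}\label{lem:rank}
Let $\sigma:L\to F$ be a linear form. Given $X$ and $Y$, put
$$X'=\{x\in X:\sigma(xSY)=0\},\qquad Y'=\{y\in Y:\sigma(ySX)=0\}.$$
\begin{enumerate}
\item[\rm(i)] We have $\partial X'+\partial Y'\leq\partial X+\partial Y$.
\item[\rm(ii)] If $Y'\neq 0$, $\partial Y<\dim S$ and
$\dim Y\leq\dim X$, then $X'\neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x\in X$, the linear form $w\mapsto\sigma(xw)$ on $SY$ vanishes on
$SY'$, by the definition of $Y'$. This gives a linear map from $X$ to
the dual vector space of $SY/SY'$, whose kernel is $X'$. Therefore
\begin{equation}\label{eq:rank}
\dim X-\dim X'\leq\dim SY-\dim SY'.
\end{equation}
Adding the same inequality with $X$ and $Y$ exchanged gives (i). Under
the hypotheses of (ii), the right-hand side of \eqref{eq:rank} is at
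most
$$\dim SY-\dim S=\dim Y+\partial Y-\dim S<\dim Y\leq\dim X,$$
so $\dim X'>0$.
\end{proof}

In the notation of \cite{bsz}, $X'=X\cap Y^*$ and $Y'=Y\cap X^*$.
Part (i) is analogous to the posimodular inequality for cuts in a
graph.

\section{Structure of subspaces with small boundary}\label{sec:structure}

For an integer $\lambda$, let
$$\FF_\lambda=\{X: X\neq 0,\ \partial X\leq\lambda\}.$$
This family is closed under multiplication by non-zero elements of
$L$. So if it is not empty, one of its members of least dimension
contains $1$.

\begin{theorem}\label{thm:core}
Let $\lambda<\dim S$, and let $A$ be a member of $\FF_\lambda$ of least
dimension, with $1\in A$. Then $ASX=SX$ for every $X\in\FF_\lambda$.
\end{theorem}

\begin{proof}
Let $X\in\FF_\lambda$ be a counterexample of least dimension. Since
$1\in A$, we have $SX\subsetneq ASX$, so there is a linear form
$\sigma:L\to F$ with
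$$\sigma(SX)=0,\qquad\sigma(ASX)\neq 0.$$
Consider the family
$$\YY=\{Y\in\FF_\lambda:\ 1\in Y,\ \dim Y\leq\dim X,\
\sigma(SXY)\neq 0\}.$$
It contains $A$. Moreover,
\begin{equation}\label{eq:smaller}
\text{if $Z\in\FF_\lambda$, $1\in Z$ and $\dim Z<\dim X$, then
$Z\in\YY$.}
\end{equation}
Indeed, such a $Z$ is not a counterexample, so $SZ=ASZ\supset AS$, and
hence $SXZ\supset ASX$.

Choose $Y\in\YY$ with $\partial Y$ as small as possible, and define
$X'$ and $Y'$ as in Lemma~\ref{lem:rank}. Since $\sigma(SXY)\neq 0$,
we have $X'\neq X$ and $Y'\neq Y$. Thus both $X'$ and $Y'$ have
dimension less than $\dim X$.

We have $1\in Y'$ because $\sigma(SX)=0$, and $Y'\notin\YY$ because
$\sigma(SXY')=0$. By \eqref{eq:smaller}, $Y'\notin\FF_\lambda$, so
that $\partial Y'>\lambda\geq\partial X$. Lemma~\ref{lem:rank}(i) now
gives
$$\partial X'<\partial Y\leq\lambda.$$
By Lemma~\ref{lem:rank}(ii), $X'$ contains a non-zero element $x$.
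Then $x^{-1}X'$ belongs to $\YY$ by \eqref{eq:smaller}, and its
boundary is $\partial X'<\partial Y$. This contradicts the choice of
$Y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $\lambda=\dim S-2$, so that $\FF_\lambda$ consists of the non-zero
subspaces $T$ satisfying \eqref{eq:small}. If $\FF_\lambda$ is empty,
the first alternative holds. Otherwise, let $A$ be as in
Theorem~\ref{thm:core}. By that theorem the field
\begin{equation}\label{eq:K}
K_\lambda=\bigcap_{T\in\FF_\lambda}H(ST)
\end{equation}
contains $A$. We have $F\subset A$, and $A\neq F$ because
$\partial F=\dim S-1>\lambda$. Hence the second alternative holds with
$K=K_\lambda$. \qed

\medskip

The statement in \cite{bsz} does not explicitly exclude $T=0$ from the
first alternative. This makes no difference: if $T=0$ is the only
solution of \eqref{eq:small}, then $\dim S\geq 2$ and the second
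alternative holds with $K=L$.

We close with three consequences of the argument.

\subsection*{Kneser's inequality}
For every $T\neq 0$ we have
$$\dim ST\geq\dim S+\dim T-\dim H(ST).$$
This is clear if $\partial T\geq\dim S$. Otherwise
Theorem~\ref{thm:core}, with $\lambda=\partial T$, gives
$A\subset H(ST)$, whence
$\partial T\geq\partial A\geq\dim S-\dim H(ST)$.

\subsection*{The chain of kernels}
Following \cite{bsz}, call $X$ \emph{saturated} if $zS\subset SX$
implies $z\in X$, and call a saturated subspace a \emph{kernel} if it
has least dimension among those with the same boundary. Let $X$ be
saturated with boundary $\lambda$, where $0<\lambda<\dim S$. Take $A$
as in Theorem~\ref{thm:core} and define $K=K_\lambda$ by \eqref{eq:K}.

From $KSX=SX$ and saturation we get $KX=X$. The field $K$ is itself
saturated, since $zS\subset SK$ implies $zST\subset KST=ST$ for all
$T\in\FF_\lambda$. From $A\subset K$ and $SK\subset KSA=SA$ we get
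$\partial K\leq\partial A$, and so
$$\partial K\leq\lambda<\dim S\leq\partial K+\dim K.$$
Both $\partial K$ and $\lambda=\partial X$ are multiples of $\dim K$,
so they are equal. Thus $K_\lambda$ is a saturated subspace of boundary
$\lambda$ which stabilizes all the others. It is therefore the unique
kernel of boundary $\lambda$ containing $1$. By \eqref{eq:K}, these
fields decrease as $\lambda$ increases. This recovers the structure
theorem \cite[Theorem~15]{bsz}. The infinite-dimensional cells allowed
there have the form $\{z\in L:\sigma(zSX)=0\}$ with $X$ as above, so
they too are stabilized by $K_\lambda$.

\subsection*{Abelian groups}
The proof can also be read in an abelian group, with finite subsets,
cardinalities, sums and the element $0$ in place of subspaces,
dimensions, products and the element $1$. The form $\sigma$ is replaced
by an element $g\in(A+S+X)\setminus(S+X)$, and the condition
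$\sigma(W)=0$ by $g\notin W$. Inequality \eqref{eq:rank} holds because
$x\mapsto g-x$ maps $X\setminus X'$ injectively into
$(S+Y)\setminus(S+Y')$, and the remaining steps are unchanged. This
proves Theorem~\ref{thm:kneser} with a subgroup $H$ that depends only
on $S$, which is Balandraud's theorem.

\end{document}
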